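\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bI}{\mathbb I}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fB}{\mathfrak B}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mR}{\mathcal R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mir}{Mir}
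\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbsm}{\left(\begin{smallmatrix}}
\newcommand{\besm}{\end{smallmatrix}\right)}

\begin{document}
\title[Twisted Jacquet modules of supercuspidal representations]{Twisted Jacquet modules of supercuspidal representations of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a supercuspidal representation of $\GL(2n,F)$, where $F$ is a non-archimedean local field. Its twisted Jacquet module $\pi_{N,\psi}$, for a non-degenerate character of the unipotent radical of the $(n,n)$ parabolic subgroup, is a representation of $\GL(n,F)$. Over a finite field, D.~Prasad showed that this module is induced from a character of an elliptic torus. We determine $\pi_{N,\psi}$ up to isomorphism over a local field, for every $\pi$ and every $n\geq3$. It depends only on the central character of $\pi$ and on the characters for which $\pi$ has a twisted Shalika model, and each of its Bernstein components is that of a representation compactly induced from an elliptic torus. Prasad's formula itself holds for all $\pi$ automorphically induced from a cyclic extension of degree $2n$ of a $p$-adic field, $p$ odd. We also prove local field versions of the Gorodetsky--Hazan formula for $\GL(kn)$ and of the formula for the tensor product of a cuspidal representation with the Steinberg representation. This answers a question of Balasubramanian, Kaipa and Khurana. The proofs do not compute characters. They show that all irreducible representations outside an explicit small family occur with infinite multiplicity, and then classify the projective modules of the resulting type.
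\end{abstract}

\maketitle

\section{Introduction}

Twisted Jacquet modules are the local counterparts of Fourier coefficients of automorphic forms. Over a local field one usually asks which irreducible representations are quotients of such a module. A finer question is to identify the module itself. The model for an answer is the theorem of Gelfand and Kazhdan, which identifies the restriction of every supercuspidal representation of $\GL(n,F)$ to the mirabolic subgroup with one explicit induced representation.

Over finite fields, formulas of this precision are known for many twisted Jacquet modules of cuspidal representations. The first of them, due to D.~Prasad, concerns the $(n,n)$ parabolic subgroup of $\GL(2n)$. In this paper we prove its counterpart over local fields.

\subsection{Main Problem}
Let $F$ be a non-archimedean local field, let $\psi_0$ be a non-trivial additive character of $F$, and write $G_n=\GL(n,F)$. For $k,n\geq2$, let $N\subset G_{kn}$ be the unipotent radical of the standard parabolic subgroup with $k$ blocks of size $n$. Writing $u\in N$ in blocks, put
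\[ \psi(u)=\psi_0\big(\tr(u_{12}+u_{23}+\dots+u_{k-1,k})\big). \]
The stabilizer of $\psi$ in the Levi subgroup is the diagonal copy of $G_n$. So for a smooth representation $\pi$ of $G_{kn}$, the \emph{twisted Jacquet module}
\[ \pi_{N,\psi}=\pi/\langle \pi(u)v-\psi(u)v \colon u\in N,\ v\in\pi\rangle \]
is a representation of $G_n$. Its isomorphism class does not depend on $\psi_0$, since the different choices are conjugate under block scalar matrices.

\begin{problem}
For an irreducible supercuspidal representation $\pi$ of $G_{kn}$, determine the $G_n$-module $\pi_{N,\psi}$ up to isomorphism.
\end{problem}

We solve this problem for all $(k,n)\neq(2,2)$, assuming characteristic zero only when $(k,n)=(3,2)$. The main case is $k=2$ (Theorem \ref{main}).

\subsection{Some Known Results}
Let $\pi_\theta$ be the cuspidal representation of $\GL(kn,\mathbb F_q)$ attached to a regular character $\theta$ of $\mathbb F_{q^{kn}}^\times$, and let $\St$ be the Steinberg representation of $\GL(n,\mathbb F_q)$. Then
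\begin{equation}\label{finite}
(\pi_\theta)_{N,\psi}\simeq \St^{\otimes(k-2)}\otimes\Ind_{\mathbb F_{q^n}^\times}^{\GL(n,\mathbb F_q)}\theta|_{\mathbb F_{q^n}^\times}.
\end{equation}
This is due to Prasad \cite{Pr00} for $k=2$, and to Gorodetsky and Hazan \cite{GH} in general. Balasubramanian, Kaipa and Khurana \cite{BKK} treat all maximal parabolic subgroups and all characters over a finite field. In \cite[\S1.4, Question (4)]{BKK} they ask for a $p$-adic version of Prasad's theorem. They also ask for a $p$-adic version of the identity $\pi_\theta\otimes\St\simeq\Ind\theta$ for cuspidal representations of $\GL(n,\mathbb F_q)$.

Over a local field, the case $(k,n)=(2,2)$ was studied by Prasad \cite{Pr01}. It belongs to the Gross--Prasad family, in which multiplicities are finite and are governed by root numbers. In higher rank, the one-dimensional quotients of $\pi_{N,\psi}$ have received the most attention. These are the twisted Shalika functionals when $k=2$ \cite{JS,JNQ,ChS,BPW}, and the Ginzburg--Rallis functionals when $(k,n)=(3,2)$ \cite{Wan}. Harshitha and Venketasubramanian \cite{HV} give a filtration of $\pi_{N,\psi}$ when $k=2$ and $\pi$ is induced from a maximal parabolic subgroup. Deng \cite{Deng}, using \cite{GGS}, describes when $\pi_{N,\psi}$ vanishes. For restriction from $G_{n+1}$ to $G_n$, where multiplicities are finite, Chan and Savin \cite{CS} identify projective restrictions up to isomorphism; see also \cite{Pr23}. We know of no earlier determination of the module $\pi_{N,\psi}$ for a supercuspidal $\pi$ when $(k,n)\neq(2,2)$.

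\subsection{Strategy of Proof and Statement of Results}
The module $\pi_{N,\psi}$ is projective but not admissible, so we cannot identify it by comparing character values as one does over a finite field. We exploit its size instead. Suppose that $k=2$ and $n\geq3$. Call an irreducible representation of $G_n$ \emph{small} if it is a subquotient of a representation induced from a character of the $(n-1,1)$ parabolic subgroup.

We first show that every irreducible representation that has the right central character and is not small is a quotient of $\pi_{N,\psi}$ with infinite multiplicity. This comes down to writing explicit matrix polynomials whose determinant is a power of the variable. We then show that $\pi_{N,\psi}$ has rank one along each one-parameter family of small representations. Finally we prove that a direct sum of compactly induced representations with these two properties is determined by its one-dimensional quotients (Theorem \ref{recognition}). Representations induced from elliptic tori have the same properties, and the comparison follows.

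Throughout, $E$ denotes a separable field extension of $F$ of degree $n$, with $E^\times$ embedded in $G_n$ and norm $\Nm_{E/F}$. Compact induction is denoted by $\ind$. For a representation $\pi$ of $G_{2n}$, let
\[ \Sh(\pi)=\{\chi\colon F^\times\to\bC^\times \mid \Hom_{G_n}(\pi_{N,\psi},\chi\circ\det)\neq0\} \]
be the set of characters for which $\pi$ has a twisted Shalika model.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq3$, and let $\pi$ be an irreducible supercuspidal representation of $G_{2n}$ with central character $\omega$.
\begin{enumerate}
\item For a character $\theta$ of $E^\times$, we have
\[ \pi_{N,\psi}\simeq\ind_{E^\times}^{G_n}\theta \]
if and only if $\theta|_{F^\times}=\omega$ and $\Sh(\pi)=\{\chi\colon\chi\circ\Nm_{E/F}=\theta\}$.
\item If $\pi'$ is another irreducible supercuspidal representation of $G_{2n}$, then $\pi_{N,\psi}\simeq\pi'_{N,\psi}$ if and only if $\pi'$ has central character $\omega$ and $\Sh(\pi')=\Sh(\pi)$.
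\item Let $\fB$ be a Bernstein block of $G_n$, and let $f$ be the number of $\chi\in\Sh(\pi)$ with $\chi\circ\det$ in $\fB$. If $f=0$, take any $E$ and any extension $\theta$ of $\omega$ to $E^\times$ that does not factor through the norm. If $f>0$, then $f$ divides $n$; take any $E$ of residue degree $f$, and $\theta=\chi\circ\Nm_{E/F}$ for one of these $\chi$. Then $\pi_{N,\psi}$ and $\ind_{E^\times}^{G_n}\theta$ have isomorphic $\fB$-components.
\end{enumerate}
\end{theorem}

Part (3) describes $\pi_{N,\psi}$ in every case. The multiplicities of all its irreducible quotients are given in Corollary \ref{multiplicities}. In characteristic zero, $\Sh(\pi)$ is empty unless $\pi^\vee$ is a twist of $\pi$ (Lemma \ref{selfdual}). When it is empty, part (1) applies to every $E$ and every $\theta$ extending $\omega$ that does not factor through the norm. So the module retains very little of $\pi$, and the isomorphisms are far from canonical. Nevertheless, the formula that one would guess from \eqref{finite} is correct.

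\begin{theorem}\label{cyclic}
Let $F$ be a finite extension of $\mathbb Q_p$ and let $n\geq3$. Let $L/F$ be cyclic of degree $2n$, let $E$ be its subfield of degree $n$, and let $\omega_{L/E}$ be the quadratic character of $E^\times$ attached to $L/E$. Let $\pi$ be the supercuspidal representation of $G_{2n}$ automorphically induced from a character $\theta$ of $L^\times$ with $2n$ distinct Galois conjugates. If $p=2$, assume that $\theta^2$ is not Galois invariant. Then
\[ \pi_{N,\psi}\simeq\ind_{E^\times}^{G_n}\big(\theta|_{E^\times}\cdot\omega_{L/E}\big). \]
\end{theorem}

The factor $\omega_{L/E}$ comes from the normalization of automorphic induction. For $L/F$ unramified and $\theta$ tame, the depth zero representation built from $\pi_\theta$ is automorphically induced from $\theta\mu$, where $\mu$ is the unramified quadratic character of $L^\times$ \cite{BH}. Since $\mu|_{E^\times}=\omega_{L/E}$, its twisted Jacquet module is $\ind_{E^\times}^{G_n}\theta|_{E^\times}$.

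The same method gives the formula of Gorodetsky and Hazan, and settles the question on tensor products for $n\geq3$. From now on $\St$ is the Steinberg representation of $G_n$, and $V^{\oplus\infty}$ is a countably infinite direct sum of copies of $V$.

\begin{theorem}\label{higher}
Let $k\geq3$ and $n\geq2$, and let $\pi$ be an irreducible supercuspidal representation of $G_{kn}$ with central character $\omega$.
\begin{enumerate}
\item If $(k,n)\neq(3,2)$, then for every $E$ and every extension $\theta$ of $\omega$ to $E^\times$,
\[ \pi_{N,\psi}\simeq\big(\ind_{F^\times}^{G_n}\omega\big)^{\oplus\infty}\simeq\St^{\otimes(k-2)}\otimes\ind_{E^\times}^{G_n}\theta. \]
\item If $(k,n)=(3,2)$ and $F$ has characteristic zero, then $\pi_{N,\psi}$ is determined up to isomorphism by $\omega$ and the set of its one-dimensional quotients.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{tensor}
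Let $n\geq3$, and let $\rho,\tau$ be irreducible representations of $G_n$, with $\rho$ supercuspidal and $\tau$ generic and not a twist of $\rho^\vee$. For example, $\tau$ may be $\St$. Let $\theta$ be a character of $E^\times$ that extends the central character of $\rho\otimes\tau$ and does not factor through the norm. Then $\rho\otimes\tau\simeq\ind_{E^\times}^{G_n}\theta$.
\end{theorem}

Several of our tools have a history. The eigenvectors for congruence subgroups in \S\ref{sec_congruence} go back to Howe and Rodier \cite{Ro}, and to \cite{MW} in the degenerate case. The use of vectors localized at points with trivial stabilizer is in the spirit of Nelson and Venkatesh \cite{NV}. Section \ref{sec_absorb} uses Eilenberg's swindle. The idea that a large projective module is determined by a finitely generated quotient is due to Bass \cite{Ba} and P\v r\'\i hoda \cite{Pri}. The computation in \S\ref{sec_mirabolic} follows the method of Matringe \cite{Ma}.

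\subsection{Some Remaining Questions}
Our results do not cover $(k,n)=(2,2)$, where no multiplicity is infinite. We also do not treat the degenerate characters and unequal blocks of \cite{BKK}. There the stabilizer of the character is not reductive, and we lack the noetherian property used in \S\ref{sec_absorb}. Finally, in characteristic zero, a character $\chi$ that is a square lies in $\Sh(\pi)$ if and only if $L(s,\pi,\wedge^2\otimes\chi^{-1})$ has a pole at $s=0$ \cite[Remark 6.5]{BPW}. One expects this for all $\chi$, but we do not assume it.

\subsection{Organization}
Section \ref{sec_prelim} contains notation and a lower bound for multiplicities. Section \ref{sec_matrices} constructs the matrices to which this bound is applied. In \S\ref{sec_toric} we classify a class of projective representations, and in \S\ref{sec_mult} we compute the multiplicities needed to apply the classification. The theorems above are proved in \S\ref{sec_structure}.

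\section{Preliminaries}\label{sec_prelim}

All representations are smooth and complex, and induction is unnormalized. We use the following symbols.
\begin{description}
\item[$\fo,\fp,\varpi,\val$] the ring of integers of $F$, its maximal ideal, a uniformizer, and the valuation. We take $\psi_0$ trivial on $\fo$ and non-trivial on $\fp^{-1}$.
\item[$Z$] the group $F^\times$ of scalar matrices.
\item[$U_n,\ \Mir_n$] the upper triangular unipotent subgroup of $G_n$, and the subgroup of matrices with last row $(0,\dots,0,1)$.
\item[$K_m$] the subgroup $1+\fp^m\M_n(\fo)$, for $m\geq1$. The size $n$ will be clear from the context.
\item[$\Rep_\omega(G_n)$] the category of representations on which $Z$ acts by the character $\omega$.
\item[$m(V,\sigma)$] the dimension of $\Hom_{G_n}(V,\sigma)$, a non-negative integer or $\infty$.
\item[$\chi$] a character of $F^\times$, and also the character $\chi\circ\det$ of $G_n$ or of a subgroup.
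\item[$Y_J,\ \psi_J$] for $J\subset\{1,\dots,n-1\}$, the sum of matrix units $\sum_{i\in J}e_{i+1,i}$, and the character $u\mapsto\psi_0(\sum_{i\in J}u_{i,i+1})$ of $U_n$.
\item[$\kappa_n$] the representation $\ind_{U_n}^{\Mir_n}\psi_{\{1,\dots,n-1\}}$.
\end{description}

\subsection{Elementary representations}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] Irreducible representations of $G_n$ are admissible, and finitely generated ones are noetherian. Every representation $V$ is the direct sum of its components $V_\fB$ in the Bernstein blocks $\fB$. The blocks are indexed by supercuspidal supports up to unramified twists \cite{BZ,Be}. In particular, $m(V,\sigma)$ is finite if $V$ is finitely generated and $\sigma$ is irreducible.
\item[(F2)] An irreducible supercuspidal representation of $G_n$ is generic, and its restriction to $\Mir_n$ is $\kappa_n$ \cite[5.18]{BZ}. It is compactly induced from a finite-dimensional representation of an open subgroup that contains $Z$ and is compact modulo $Z$ \cite{BK}.
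\item[(F3)] For $f\mid n$, let $\mK_f\subset G_n$ be the normalizer of a lattice chain whose successive quotients have length $f$. It is unique up to conjugacy, and $\det\mK_f=\fo^\times\varpi^{f\mathbb Z}$. Every open subgroup that is compact modulo $Z$ lies in a conjugate of some $\mK_f$ \cite[\S1]{BF}.
\end{enumerate}

\begin{definition}
A representation in $\Rep_\omega(G_n)$ is \emph{elementary} if it is a countable direct sum of representations $\ind_\mK^{G_n}\lambda$, where $\mK\supset Z$ is open and compact modulo $Z$, and $\lambda$ has countable dimension.
\end{definition}

By (F3), induction in stages and complete reducibility, we can always arrange that each $\mK$ is some $\mK_f$ and each $\lambda$ is irreducible. The summands are then finitely generated and projective in $\Rep_\omega(G_n)$.

\begin{lemma}\label{elementary}
The following representations of $G_n$ are elementary: $\pi_{N,\psi}$, for $\pi$ irreducible supercuspidal; $\ind_{E^\times}^{G_n}\theta$ and $\ind_Z^{G_n}\omega$; and $\rho\otimes\tau$, for $\rho$ irreducible supercuspidal and $\tau$ irreducible.
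\end{lemma}

\begin{proof}
Let $S=G_n\ltimes N$, and extend $\psi$ to $S$ trivially on $G_n$. By (F2) and Mackey's decomposition, $\pi|_S$ is a countable sum of representations $\ind_H^S\lambda$, with $H\supset Z$ open in $S$ and compact modulo $Z$, and $\lambda$ finite-dimensional. Let $\bar H$ be the image of $H$ in $S/N=G_n$. For any representation $W$ of $G_n$,
\[ \Hom_{G_n}\big((\ind_H^S\lambda)_{N,\psi},W\big)=\Hom_H(\lambda\otimes\psi^{-1},W)=\Hom_{\bar H}\big((\lambda\otimes\psi^{-1})_{H\cap N},W\big). \]
Hence $(\ind_H^S\lambda)_{N,\psi}\simeq\ind_{\bar H}^{G_n}(\lambda\otimes\psi^{-1})_{H\cap N}$, which proves the first case. The second follows by induction in stages through a conjugate of some $\mK_f$ containing $E^\times$. For the third, if $\rho=\ind_\mK^{G_n}\lambda$, then $\rho\otimes\tau=\ind_\mK^{G_n}(\lambda\otimes\tau|_\mK)$.
\end{proof}

\subsection{Small representations}
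Let $n\geq3$ and fix $\omega$. The parabolic subgroup of type $(n-1,1)$ is $Z\times\Mir_n$. Put
\[ I(\chi)=\Ind_{Z\times\Mir_n}^{G_n}(\omega\boxtimes\chi). \]
Then $\Hom_{G_n}(V,I(\chi))=\Hom_{\Mir_n}(V,\chi)$ for $V\in\Rep_\omega(G_n)$. The small representations in $\Rep_\omega(G_n)$ are the irreducible subquotients of the $I(\chi)$. Characters are small, contragredients of small representations are small, and generic representations are not small.

\begin{lemma}\label{notsmall}
If $\sigma$ is irreducible and not small, then $\sigma_{U_n,\psi_J}\neq0$ for some $J$ with $|J|\geq2$.
\end{lemma}

\begin{proof}
Let $l$ be the greatest length of a segment in the Zelevinsky multisegment of $\sigma$. By \cite[8.1 and 8.3]{Ze}, passing $l$ times to the highest derivative leaves a non-zero vector space. This means that $\sigma_{U_n,\psi_J}\neq0$ for some $J$ with $|J|=n-l$. Suppose that $l\geq n-1$. Since $2(n-1)>n$, the longest segment consists of characters of $F^\times$. So $\sigma$ is a character, or a subquotient of the product of a character of $G_{n-1}$ and a character of $G_1$. In both cases it is small.
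\end{proof}

\subsection{Characters of congruence subgroups}\label{sec_congruence}
For $\xi\in\M_n(\fo)$, define a character of $K_m$ by
\[ \psi_{m,\xi}(1+X)=\psi_0\big(\varpi^{-2m}\tr(\xi X)\big). \]
Two matrices are \emph{integrally conjugate} if they are conjugate under $\GL(n,\fo)$.

\begin{lemma}\label{howe}
Let $\sigma$ be a representation of $G_n$ with $\sigma_{U_n,\psi_J}\neq0$. There is an $m_0$ such that $\sigma|_{K_m}$ contains $\psi_{m,\xi}$ whenever $m\geq m_0$ and $\xi$ is integrally conjugate to $Y_{J'}$ for some $J'\subset J$.
\end{lemma}

\begin{proof}
Choose a $(U_n,\psi_J)$-equivariant linear form $\ell$ and a vector $v$ with $\ell(v)\neq0$, and let $K_{m_0}$ fix $v$. Since $\GL(n,\fo)$ normalizes $K_m$, we may take $\xi=Y_{J'}$. Let $d=\diag(d_1,\dots,d_n)$, where $d_{i+1}/d_i$ is $\varpi^{2m}$ for $i\in J'$ and is $1$ otherwise. Put $H=dK_md^{-1}$. The character $\eta(h)=\psi_{m,\xi}(d^{-1}hd)$ of $H$ is
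\[ \eta(h)=\psi_0\Big(\sum_{i\in J'}h_{i,i+1}\Big). \]
It agrees with $\psi_J$ on $H\cap U_n$, because $h_{i,i+1}\in\fp^m$ for $i\notin J'$. The lower triangular subgroup $H^-$ of $H$ lies in $K_m$, so it fixes $v$, and $\eta$ is trivial on it. Since $H=(H\cap U_n)H^-$, the form $\ell$ does not vanish on $\int_H\eta(h)^{-1}\sigma(h)v\,dh$. Hence $\sigma|_H$ contains $\eta$, and we conjugate back by $d$.
\end{proof}

Now let $\mA$ be a finite product of matrix algebras over $F$. We define $\mA(\fo)$, $K_m$ and $\psi_{m,\xi}$ factor by factor, and write $Z=F^\times\subset\mA^\times$. Call $s\in\mA(\fo)$ \emph{primitive} if $s\notin\varpi\mA(\fo)$. Let $\fs\subset\mA$ be a unital subalgebra and let $S=\fs^\times$.

\begin{definition}
Elements $\xi_1,\dots,\xi_r\in\mA(\fo)$ are \emph{$\fs$-separated modulo $\fp^m$} if, for primitive $s\in\fs\cap\mA(\fo)$, the congruence $s\xi_i\equiv\xi_js\pmod{\fp^m}$ implies that $i=j$ and $s\in\fo^\times K_m$.
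\end{definition}

\begin{lemma}\label{lowerbound}
Let $\xi_1,\dots,\xi_r$ be $\fs$-separated modulo $\fp^m$. Let $\Pi$ and $W$ be representations of $\mA^\times$ and $S$ respectively, with $Z$ acting on both by $\omega$. Assume that
\begin{enumerate}
\item the smooth matrix coefficients of $\Pi$, restricted to $S$, have compact support modulo $Z$;
\item for each $i$, $\Pi$ contains $\psi_{m,\xi_i}$ and $W$ contains $\psi_{m,\xi_i}|_{S\cap K_m}$.
\end{enumerate}
Then $\dim\Hom_S(\Pi,W)\geq r$.
\end{lemma}

\begin{proof}
Choose $v_i\in\Pi$ and $v_i'\in\Pi^\vee$ with $\langle v_i,v_i'\rangle=1$, on which $K_m$ acts by $\psi_{m,\xi_i}$ and by its inverse. The open subgroup $H=Z(S\cap K_m)$ of $S$ acts on $v_i$ by a character $\eta_i$. By (1), the formula
\[ \Phi_j(v)(s)=\langle\Pi(s)v,v_j'\rangle \]
defines an $S$-map $\Phi_j\colon\Pi\to\ind_H^S\eta_j$.

Suppose that $\Phi_j(v_i)(s)\neq0$, and scale $s$ to be primitive. Put $\Lambda=\fp^m\mA(\fo)$. Comparing the actions of $1+X$ on $\Pi(s)v_i$ and on $v_j'$ gives
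\[ \psi_0\big(\varpi^{-2m}\tr((s\xi_is^{-1}-\xi_j)X)\big)=1\qquad\text{for all }X\in\Lambda\cap s\Lambda s^{-1}. \]
The lattice $\Lambda$ is its own annihilator for this pairing, so $s\xi_is^{-1}-\xi_j\in\Lambda+s\Lambda s^{-1}$. Hence $s\xi_i-\xi_js\in\Lambda s+s\Lambda\subset\Lambda$. By separation, $i=j$ and $s\in H$.

Thus $\Phi_j(v_i)=0$ for $j\neq i$, while $\Phi_i(v_i)$ is non-zero and supported on $H$, and so generates $\ind_H^S\eta_i$. Therefore $\Pi$ maps onto $\bigoplus_j\ind_H^S\eta_j$. By (2) and Frobenius reciprocity, each summand has a non-zero map to $W$.
\end{proof}

\section{Some results on matrices}\label{sec_matrices}

A matrix in $\M_n(\fo)$ has \emph{type $(3)$} if it is integrally conjugate to $Y_{\{1,2\}}$ (here $n\geq3$). It has \emph{type $(2,2)$} if it is integrally conjugate to $Y_{\{1,3\}}$ (here $n\geq4$). Every $Y_J$ with $|J|=2$ has one of these types, and multiplication by a unit preserves the type. Lemmas \ref{notsmall} and \ref{howe} therefore give the following.

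\begin{corollary}\label{types}
Let $n\geq3$, and let $\sigma$ be irreducible and not small. For one of the two types, and for all large $m$, $\sigma$ contains $\psi_{m,Y}$ for every $Y$ of that type.
\end{corollary}

We recognize the types as follows. Let $e_1,\dots,e_n$ be a basis of $\fo^n$, and suppose that
\begin{equation}\label{recognize}
Y(\fo^n)=\fo e_1+\fo e_2,\qquad Ye_1=0,\qquad Ye_2\in\{0,-e_1\}.
\end{equation}
Then $Y$ has type $(2,2)$ if $Ye_2=0$, and type $(3)$ otherwise. Indeed, $\fo^n$ is the direct sum of $\ker Y$ and the span of any preimages of $e_1$ and $e_2$, and this gives a Jordan basis.

We will also use that a nilpotent $\xi\in\M_n(\fo)$ of rank $n-1$ modulo $\fp$ is integrally conjugate to $Y_{\{1,\dots,n-1\}}$. To see this, lift a cyclic vector of its reduction. We call such a $\xi$ \emph{regular nilpotent}.

A tuple in $\M_n(\fo)$ is \emph{irreducible} if its reduction has no proper non-zero invariant subspace over the algebraic closure of $\fo/\fp$. Let $C$ be the shift: $Ce_i=e_{i+1}$ for $i<n$, and $Ce_n=0$. For $n=3$, the next lemma is a well-known example of an irreducible linear space of nilpotent matrices; see \cite{MOR}.

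\begin{lemma}\label{pair}
Let $n\geq3$. For each type occurring in $\M_n(\fo)$, there is a $Y$ of that type such that
\begin{enumerate}
\item $\det(wI_n+C+xY)=w^n$ as polynomials in $w$ and $x$;
\item the pair $(C,Y)$ is irreducible;
\item $C+Y$ is regular nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=0$ if $n=3$, and $\epsilon\in\{0,1\}$ if $n\geq4$. For $v=\sum v_ie_i$, put
\[ Yv=f_1(v)e_1+f_2(v)e_2,\qquad f_1(v)=-(v_{n-1}+\epsilon v_2),\quad f_2(v)=v_n+\epsilon v_3. \]
Then \eqref{recognize} holds. The type is $(3)$ if $n=3$ or $\epsilon=1$, and $(2,2)$ otherwise.

(1) With $y=-1/w$, we have
\[ (w+C)^{-1}e_1=w^{-1}(1,y,\dots,y^{n-1}),\qquad (w+C)^{-1}e_2=w^{-1}(0,1,y,\dots,y^{n-2}). \]
The determinant equals $w^n\det(I_2+xB)$, where
\[ B=\big(f_a((w+C)^{-1}e_b)\big)_{a,b}=\frac{y^{n-3}+\epsilon}{w}\begin{pmatrix}-y&-1\\y^2&y\end{pmatrix}. \]
This matrix has trace and determinant zero, so $\det(I_2+xB)=1$.

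(2) A non-zero invariant subspace contains $e_n$, because it is stable under $C$. So it contains $Ye_n=e_2$, and hence $e_2,\dots,e_n$. Finally, $Ye_{n-1}$ is $-e_1$ plus a multiple of $e_2$.

(3) Nilpotence follows from (1). Over any field, $(C+Y)v=0$ means that $v_2=\dots=v_{n-1}=0$ and $v_1+v_n=0$. So the kernel is a line.
\end{proof}

\begin{lemma}\label{polynomial}
Suppose that we are in one of the following cases.
\begin{enumerate}
\item[(i)] $k=2$, $n\geq3$, and one of the types occurring in $\M_n(\fo)$ is given.
\item[(ii)] $k\geq3$, $n\geq2$ and $(k,n)\neq(3,2)$.
\item[(iii)] $(k,n)=(3,2)$.
\end{enumerate}
Then there is an irreducible tuple $(A_1,\dots,A_k)$ in $\M_n(\fo)$ such that $A_k$ has rank $n-1$ modulo $\fp$ and
\[ \det(x^kI_n+x^{k-1}A_1+\dots+A_k)=x^{kn}. \]
Moreover, $A_1$ has the given type in case (i), is zero in case (ii), and is integrally conjugate to $Y_{\{1\}}$ in case (iii).
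\end{lemma}

\begin{proof}
For $n\geq3$, take the matrix polynomial $x^kI_n+xY+C$ given by Lemma \ref{pair}. For $n=2$ and $k\geq3$, take
\[ \begin{pmatrix}x^k+1&x^2\\x^{k-2}&x^k\end{pmatrix}. \]
Its determinant is $x^{2k}$, and $A_k=e_{11}$. The only lines stable under $A_k$ are the coordinate axes, and neither is stable under all the other coefficients. Finally, $A_1=0$ if $k\geq4$, and $A_1=e_{12}$ if $k=3$.
\end{proof}

\begin{lemma}\label{scaling}
Let $n\geq2$, let $(A_1,\dots,A_k)$ be an irreducible tuple in $\M_n(\fo)$, and let $d_1,\dots,d_k$ and $r$ be positive integers. There are units $c_1,\dots,c_r$ with the following property for all large $m$. If $g\in\M_n(\fo)$ is primitive and
\[ g\,c_i^{d_a}A_a\equiv c_j^{d_a}A_a\,g\pmod{\fp^m}\qquad(1\leq a\leq k), \]
then $i=j$ and $g\in\fo^\times K_m$.
\end{lemma}

\begin{proof}
By Burnside's theorem and Nakayama's lemma, the $A_a$ generate the $\fo$-algebra $\M_n(\fo)$. Modulo $\fp$, the non-empty words in the $A_a$ span a non-zero two-sided ideal, hence the whole algebra. So some non-empty word has unit trace. Let $D\geq1$ be its total weight, where $A_a$ has weight $d_a$. Choose units $c_i$ whose $D$-th powers are distinct, and let $m$ be so large that these powers are distinct modulo $\fp^m$.

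The kernel of the reduction of $g$ is a proper invariant subspace, so $g\in\GL(n,\fo)$. Taking the trace of the chosen word gives $c_i^D\equiv c_j^D\pmod{\fp^m}$, so $i=j$. Then $g$ is central in $\M_n(\fo/\fp^m)$.
\end{proof}

For the last lemma, write the ring of integers of $E$ as $\fo_E=\fo[z]$ \cite[III, \S6]{Se}. Identify $\fo^n$ with $\fo_E$ through the basis $1,z,\dots,z^{n-1}$. Then $E\subset\M_n(F)$ and $E\cap\M_n(\fo)=\fo_E$.

\begin{lemma}\label{torusmatrix}
Let $n\geq3$. For each type occurring in $\M_n(\fo)$, there is a $Y$ of that type such that $\tr(Yx)=0$ for all $x\in E$, and such that $c_1Y,\dots,c_rY$ are $E$-separated modulo $\fp^m$ whenever the units $c_i$ are distinct modulo $\fp^m$.
\end{lemma}

\begin{proof}
Let $\varphi\colon\fo_E\to\fo$ be the coefficient of $z^2$ for type $(3)$, and the coefficient of $z^3$ for type $(2,2)$. Put
\[ Yv=\varphi(v)z-\varphi(zv). \]
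Then \eqref{recognize} holds with $e_1=1$ and $e_2=z$, and $Y$ has the required type. For $x\in\fo_E$ we have $\tr(Yx)=\varphi(xz)-\varphi(zx)=0$.

Let $s\in\fo_E$ be primitive, with $s\,c_iY\equiv c_jY s\pmod{\fp^m}$. Modulo $\fp^m$, multiplication by $s$ then preserves the image $\fo+\fo z$ of $Y$. So $s\equiv\alpha+\beta z$ with $\alpha,\beta\in\fo$, and $sz\equiv\alpha z+\beta z^2$ lies in this image too. Since $n\geq3$, this forces $\beta\equiv0$. Hence $\alpha$ is a unit and $c_i\equiv c_j$.
\end{proof}

\section{A class of projective representations}\label{sec_toric}

In this section all representations of $G_n$ belong to $\Rep_\omega(G_n)$, and projectivity refers to this category.

\subsection{Absorbing projective summands}\label{sec_absorb}

\begin{lemma}\label{absorb}
Let $V=\bigoplus_{i\geq1}V_i$, with each $V_i$ finitely generated and projective.
\begin{enumerate}
\item Let $X$ be finitely generated, with $m(V,\sigma)=\infty$ for every irreducible quotient $\sigma$ of $X$. For every $a$, there are $b>a$ and a surjection $V_{a+1}\oplus\dots\oplus V_b\to X$.
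\item Let $Q$ be a countable direct sum of finitely generated projectives, with $m(V,\sigma)=\infty$ for every irreducible quotient $\sigma$ of $Q$. Then $V\simeq V\oplus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose we have a map $V_{a+1}\oplus\dots\oplus V_b\to X$ with image $X'\neq X$. Choose an irreducible quotient $\sigma$ of $X/X'$. Each $m(V_i,\sigma)$ is finite, so some $V_i$ with $i>b$ maps onto $\sigma$. A lift $V_i\to X$ of this map has image not contained in $X'$. Adding it to our map enlarges the image. Starting from the zero map, this process stops because $X$ is noetherian.

(2) Write $Q^{\oplus\infty}=\bigoplus_{j\geq1}Q_j$, with each $Q_j$ finitely generated and projective. By (1), we can cut the sequence $(V_i)$ into consecutive finite intervals so that the sum over the $j$-th interval maps onto $Q_j$. These surjections split. Hence $V\simeq V'\oplus Q^{\oplus\infty}$ for some $V'$, and so $V\simeq V\oplus Q$.
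\end{proof}

\begin{lemma}\label{compare}
Let $\Sigma$ be a set of irreducible representations in a block $\fB$. Let $V=P\oplus Q$ and $V'=P'\oplus Q'$ belong to $\fB$, where $P,P'$ are finitely generated projectives and $Q,Q'$ are countable direct sums of finitely generated projectives. Assume that
\begin{enumerate}
\item $Q$ and $Q'$ have no quotient in $\Sigma$;
\item $m(V,\sigma)=m(V',\sigma)=\infty$ for every irreducible $\sigma$ in $\fB$ outside $\Sigma$;
\item some map $\phi\colon P\to P'$ induces a bijection $\Hom_{G_n}(P',\sigma)\to\Hom_{G_n}(P,\sigma)$ for every $\sigma\in\Sigma$.
\end{enumerate}
Then $V\simeq V'$.
\end{lemma}

\begin{proof}
By (3), the cokernel of $\phi$ has no quotient in $\Sigma$. By (2), $m(Q,\sigma)=\infty$ for $\sigma$ outside $\Sigma$. So Lemma \ref{absorb}(1) gives a finitely generated summand $Q_0$ of $Q$ that maps onto this cokernel. Lifting to $P'$, we obtain a surjection $P\oplus Q_0\to P'$. Hence
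\[ P\oplus Q_0\simeq P'\oplus Q_1, \]
with $Q_1$ finitely generated and projective. For $\sigma\in\Sigma$ we have $m(Q_1,\sigma)=m(P,\sigma)-m(P',\sigma)=0$. Two applications of Lemma \ref{absorb}(2) now give
\[ V\simeq V\oplus Q_0\oplus Q'\simeq P'\oplus Q_1\oplus Q\oplus Q'\simeq V'\oplus Q_1\oplus Q\simeq V'.\qedhere \]
\end{proof}

\subsection{Families of small representations}
Let $n\geq3$, and fix a character $\chi$ of $F^\times$. For $z\in\bC^\times$, put $\chi_z(a)=\chi(a)z^{\val(a)}$. Let $\mR=\bC[t,t^{-1}]$, and define $\chi_t\colon F^\times\to\mR^\times$ by the same formula. The representation
\[ \bI=\Ind_{Z\times\Mir_n}^{G_n}(\omega\boxtimes\chi_t), \]
on locally constant $\mR$-valued functions, satisfies $\bI/(t-z)\bI=I(\chi_z)$. Let $\bI^\circ\subset\bI$ be the span of the vectors $g\varphi-\varphi$, for $g\in\SL(n,F)$ and $\varphi\in\bI$.

\begin{lemma}\label{family}\hfill
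\begin{enumerate}
\item $\bI$ lies in a single block $\fB$. The small representations in $\fB$ are exactly the irreducible subquotients of the $I(\chi_z)$.
\item Let $V_0=\ind_{\mK_f}^{G_n}\lambda$, with $\lambda$ irreducible. Then $\Hom_{G_n}(V_0,\bI)$ is a free $\mR$-module of finite rank, and its reduction modulo $t-z$ is $\Hom_{G_n}(V_0,I(\chi_z))$.
\item A composition series of $I(\chi_z)$ has exactly one factor that is not a character.
\item Let $M\subset\bI$ be a finitely generated subrepresentation with no one-dimensional quotient, and with non-zero image in every $I(\chi_z)$. Then $M=\bI^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to unramified twists, the supercuspidal support of $I(\chi)$ consists of $n-1$ copies of $\chi$ and one copy of $\omega\chi^{1-n}$. Since $n-1\geq2$, it determines $\chi|_{\fo^\times}$.

(2) By the Iwasawa decomposition, $\bI^{K_m}$ is free of finite rank over $\mR$. The module $\Hom_{G_n}(V_0,\bI)=(\lambda^\vee\otimes\bI)^{\mK_f/Z}$ is the image of an $\mR$-linear averaging operator, which commutes with specialization. For large $m$ it is contained in $\lambda^\vee\otimes\bI^{K_m}$, and is a direct summand of it. So it is free, as $\mR$ is a principal ideal domain.

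(3) Let $\bar N$ be the group of matrices $u(x)=\bbsm I_{n-1}&0\\x&1\besm$, and let $\vartheta(u(x))=\psi_0(x_{n-1})$. The functor $D(W)=W_{\bar N,\vartheta}$ is exact. All non-trivial characters of $\bar N$ are conjugate under $G_{n-1}$, and the conjugates of $\bar N$ generate $\SL(n,F)$. Hence, for a representation $W$ of $G_n$,
\begin{equation}\label{Dzero}
D(W)=0\quad\Longleftrightarrow\quad\SL(n,F)\text{ acts trivially on }W.
\end{equation}
Let $\bI_0\subset\bI$ consist of the functions supported on the open set $Z\Mir_n\bar N$. Outside this set, the last row of $g$ ends in $0$. For such $g$ the group $g\bar Ng^{-1}$ lies in $\Mir_n\cap\SL(n,F)$, so $\bar N$ acts trivially on $\bI/\bI_0$. Since $\bI_0\simeq C_c^\infty(\bar N,\mR)$, integration against $\vartheta^{-1}$ identifies $D(\bI)=D(\bI_0)$ with $\mR$. Specializing, $D(I(\chi_z))=\mR/(t-z)$ is one-dimensional. Now (3) follows from \eqref{Dzero}.

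(4) Since $n\geq3$, the matrix $\diag(\varpi,1,\dots,1)$ fixes $\vartheta$. It acts on $D(\bI)=\mR$ as multiplication by $ct$, for some $c\in\bC^\times$. So $D(M)$ is an ideal of $\mR$. The image of $M$ in $I(\chi_z)$ is non-zero and finitely generated, and has no one-dimensional quotient. Hence $\SL(n,F)$ acts non-trivially on it, and $D(M)\not\subset(t-z)$ by \eqref{Dzero}. This holds for every $z$, so $D(M)=\mR$ and $D(\bI/M)=0$. By \eqref{Dzero} again, $M\supset\bI^\circ$. Finally, $\SL(n,F)$ acts trivially on the finitely generated representation $M/\bI^\circ$, which has no one-dimensional quotient. So it is zero.
\end{proof}

\subsection{Representations of toric type}

\begin{definition}\label{toric}
Let $n\geq3$. A representation $V\in\Rep_\omega(G_n)$ is \emph{of toric type} if
\begin{enumerate}
\item[(T1)] $V$ is elementary;
\item[(T2)] $m(V,\sigma)=\infty$ for every irreducible $\sigma\in\Rep_\omega(G_n)$ that is not small;
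\item[(T3)] $\dim\Hom_{\Mir_n}(V,\chi)=1$ for every character $\chi$ of $F^\times$.
\end{enumerate}
We write $X(V)$ for the set of characters of $G_n$ that are quotients of $V$.
\end{definition}

\begin{theorem}\label{recognition}
Let $V,V'\in\Rep_\omega(G_n)$ be of toric type, and let $\fB$ be a block.
\begin{enumerate}
\item If $X(V_\fB)$ is non-empty, it is a coset of the group of unramified characters of order dividing $f$, for some $f\mid n$.
\item If $X(V_\fB)=X(V'_\fB)$, then $V_\fB\simeq V'_\fB$.
\end{enumerate}
In particular, $V\simeq V'$ if and only if $X(V)=X(V')$.
\end{theorem}

\begin{proof}
If $\fB$ contains no small representation, then $X(V_\fB)$ is empty, and Lemma \ref{absorb}(2) gives $V_\fB\simeq V_\fB\oplus V'_\fB\simeq V'_\fB$. So let $\fB$ be the block of a family $I(\chi_z)$, and let $\Sigma$ be the set of small representations in $\fB$.

\medskip\noindent\textbf{Step 1: One summand accounts for all quotients in $\Sigma$.}
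Write $V=\bigoplus_{i\geq0}V_i$, with each $V_i$ induced from an irreducible representation of some $\mK_f$. By Lemma \ref{family}(2), $m(V_i,I(\chi_z))$ is independent of $z$. By (T3), these numbers add up to $1$. So we may assume that the number is $1$ for $V_0=\ind_{\mK_f}^{G_n}\lambda$, and $0$ for all other $i$. Put
\[ P=(V_0)_\fB,\qquad Q=\bigoplus_{i\geq1}(V_i)_\fB. \]
By projectivity and Lemma \ref{family}(1), $Q$ has no quotient in $\Sigma$. Define $V_0'$, $P'$ and $Q'$ in the same way. By Lemma \ref{compare}, part (2) will follow once we construct $\phi\colon P\to P'$.

\medskip\noindent\textbf{Step 2: The case where $X(V_\fB)$ is non-empty.}
Let $\eta\in X(V_\fB)$. It is a quotient of $V_0$, so $\lambda=\eta|_{\mK_f}$. Hence $X(V_\fB)$ consists of the characters of $F^\times$ that agree with $\eta$ on $\det\mK_f=\fo^\times\varpi^{f\mathbb Z}$. This proves (1). It also shows that $X(V_\fB)$ determines $f$, which is its cardinality, and therefore determines $V_0=\ind_{\mK_f}^{G_n}\eta$. So under the hypothesis of (2) we have $P\simeq P'$, and we take $\phi$ to be an isomorphism.

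\medskip\noindent\textbf{Step 3: The case where $X(V_\fB)$ and $X(V'_\fB)$ are empty.}
By Lemma \ref{family}(2), $\Hom_{G_n}(P,\bI)$ is free of rank one over $\mR$. Let $\ell$ be a generator. Its specialization $\ell_z$ spans the line $\Hom_{G_n}(P,I(\chi_z))$ for every $z$. By Lemma \ref{family}(4), $\ell(P)=\bI^\circ$. In the same way we obtain a surjection $\ell'\colon P'\to\bI^\circ$. Since $P$ is projective, there is a map $\phi\colon P\to P'$ with $\ell'\circ\phi=\ell$.

Composition with $\phi$ sends $\ell'_z$ to $\ell_z$, so it is a bijection
\[ \Hom_{G_n}(P',I(\chi_z))\to\Hom_{G_n}(P,I(\chi_z)). \]
The functors $\Hom_{G_n}(P,-)$ and $\Hom_{G_n}(P',-)$ are exact and vanish on characters. By Lemma \ref{family}(3), composition with $\phi$ is therefore a bijection for every composition factor of $I(\chi_z)$, that is, for every $\sigma\in\Sigma$.
\end{proof}

\section{Multiplicities}\label{sec_mult}

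\subsection{Infinite multiplicities in $\pi_{N,\psi}$}

\begin{proposition}\label{infinite}
Let $\pi$ be an irreducible supercuspidal representation of $G_{kn}$, and let $\sigma$ be an irreducible representation of $G_n$ with the same central character. Then $m(\pi_{N,\psi},\sigma)=\infty$ in each of the following cases.
\begin{enumerate}
\item[(i)] $k=2$, $n\geq3$, and $\sigma$ is not small.
\item[(ii)] $k\geq3$, $n\geq2$ and $(k,n)\neq(3,2)$.
\item[(iii)] $(k,n)=(3,2)$, and $\sigma$ is not a character.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(A_1,\dots,A_k)$ from Lemma \ref{polynomial}. In case (i) we use the type given by Corollary \ref{types}. For all large $m$,
\begin{equation}\label{contains}
\sigma\text{ contains }\psi_{m,-cA_1}\text{ for every }c\in\fo^\times.
\end{equation}
In case (ii) this says that $\sigma^{K_m}\neq0$. In case (iii) it follows from Lemma \ref{howe}, since $\sigma$ is generic.

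For $c\in\fo^\times$, consider the block companion matrix
\[ \xi(c)=\begin{pmatrix}0&&&-c^kA_k\\I_n&\ddots&&\vdots\\&\ddots&0&-c^2A_2\\&&I_n&-cA_1\end{pmatrix}\in\M_{kn}(\fo). \]
Its characteristic polynomial is $\det(x^k+x^{k-1}cA_1+\dots+c^kA_k)=x^{kn}$. Modulo $\fp$, its kernel is isomorphic to that of $A_k$, which is a line. So $\xi(c)$ is regular nilpotent. Since $\pi$ is generic, Lemma \ref{howe} shows that $\pi$ contains every $\psi_{m,\xi(c)}$ when $m$ is large.

Let $\fs$ be the algebra of block upper triangular matrices with equal diagonal blocks, so that $S=\fs^\times=G_n\ltimes N$. Given $r$, take $c_1,\dots,c_r$ from Lemma \ref{scaling} with $d_a=a$. We claim that the $\xi(c_i)$ are $\fs$-separated modulo $\fp^m$ for large $m$. Let $s\in\fs$ be integral and primitive, with diagonal block $g$, and suppose that $s\,\xi(c_i)\equiv\xi(c_j)s\pmod{\fp^m}$. Write $\fo^{kn}$ as a sum of $k$ copies of $\fo^n$. The matrix $s$ preserves the first copy and acts on it by $g$. Each $\xi(c)$ maps the $a$-th copy identically onto the next one, for $a<k$. It follows that $s\equiv\diag(g,\dots,g)$, and in particular $g$ is primitive. Comparing the last block columns gives $g\,c_i^aA_a\equiv c_j^aA_a\,g$ for all $a$. Lemma \ref{scaling} now proves the claim.

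Let $\psi^{(m)}$ be the character of $N$ obtained by replacing $\psi_0(x)$ with $\psi_0(\varpi^{-2m}x)$. The group $S\cap K_m$ is the product of $G_n\cap K_m$ and $N\cap K_m$. The character $\psi_{m,\xi(c)}$ equals $\psi_{m,-cA_1}$ on the first factor and $\psi^{(m)}$ on the second. By \eqref{contains}, the representation $W=\sigma\otimes\psi^{(m)}$ of $S$ contains it. As $\pi$ is supercuspidal and $S$ is closed, Lemma \ref{lowerbound} applies. It gives
\[ m(\pi_{N,\psi},\sigma)=m(\pi_{N,\psi^{(m)}},\sigma)=\dim\Hom_S(\pi,W)\geq r. \]
Since $r$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Mirabolic functionals on $\pi_{N,\psi}$}\label{sec_mirabolic}

\begin{proposition}\label{rankone}
If $\pi$ is an irreducible supercuspidal representation of $G_{2n}$, then $\dim\Hom_{\Mir_n}(\pi_{N,\psi},\chi)=1$ for every $\chi$.
\end{proposition}

\begin{proof}
Let $H_n\subset\Mir_{2n}$ be the group of matrices $h=\bbsm g&X\\0&g\besm$ with $g\in\Mir_n$, and put $\eta_\chi(h)=\chi(\det g)\psi_0(\tr g^{-1}X)$. By (F2), we must show that $\Hom_{H_n}(\kappa_{2n},\eta_\chi)$ is one-dimensional. We do this for all $\chi$ by induction on $n$.

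Write $\Mir_d=G_{d-1}\ltimes F^{d-1}$. By induction in stages, $\kappa_d$ is the space of compactly supported sections of an equivariant sheaf on the non-zero row vectors $x\in F^{d-1}$. On the fibre at $x$, a column $v\in F^{d-1}$ acts by $\psi_0(xv)$. The stabilizer of $x$ in $G_{d-1}$, which is a conjugate of $\Mir_{d-1}$, acts by $\kappa_{d-1}$. Let $\eta$ be a character of a closed subgroup $H\subset\Mir_d$. An $(H,\eta)$-equivariant functional on $\kappa_d$ factors through restriction to the closed set
\[ \Omega=\{x\neq0\colon\psi_0(xv)=\eta(v)\text{ for all }v\in H\cap F^{d-1}\}. \]
If $\Omega$ is a single $H$-orbit and $x\in\Omega$ has stabilizer $H_x$, Frobenius reciprocity \cite[2.29]{BZ} gives
\begin{equation}\label{descent}
\Hom_H(\kappa_d,\eta)\simeq\Hom_{H_x}(\text{fibre at }x,\ \eta\delta),
\end{equation}
where $\delta$ is a positive character of $H_x$. We apply this twice. In both cases $\delta$ is a power of $|\det g|$, and so only changes $\chi$.

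\medskip\noindent\textbf{Step 1: From $\kappa_{2n}$ to $\kappa_{2n-1}$.}
Take $H=H_n$. The group $H\cap F^{2n-1}$ consists of the $h$ with $g=1$ and $X$ supported on its last column. So $\Omega$ consists of the rows $(e_n^*,y)$, where $e_n^*=(0,\dots,0,1)\in F^n$ and $y\in F^{n-1}$. The last row of $X$ acts on $y$ by translation, so $\Omega$ is a single orbit. The stabilizer of $(e_n^*,0)$ is given by
\[ g=\begin{pmatrix}g'&u\\0&1\end{pmatrix},\qquad X=\begin{pmatrix}X'&*\\0&b\end{pmatrix}. \]
On it, $\tr g^{-1}X=\tr g'^{-1}X'+b$, and the factor $\psi_0(b)$ cancels against the action of the last column on the fibre. Now move the $n$-th basis vector of $F^{2n-1}$ to the last position. Then \eqref{descent} identifies our space with $\Hom_{H'}(\kappa_{2n-1},\eta')$, where
\[ H'=\left\{\begin{pmatrix}g'&X'&u\\0&g'&0\\0&0&1\end{pmatrix}\colon g'\in G_{n-1}\right\},\qquad\eta'=\chi'(\det g')\,\psi_0(\tr g'^{-1}X') \]
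for some $\chi'$. If $n=1$, this space is $\bC$.

\medskip\noindent\textbf{Step 2: From $\kappa_{2n-1}$ to $\kappa_{2n-2}$.}
Let $n\geq2$ and take $H=H'$. Now $H'\cap F^{2n-2}$ consists of the columns $\bbsm u\\0\besm$, and $\eta'$ is trivial on it. So $\Omega=\{(0,y)\colon0\neq y\in F^{n-1}\}$, and $g'$ acts transitively on this set. The stabilizer of $(0,e_{n-1}^*)$ is defined by $g'\in\Mir_{n-1}$, and it acts on the fibre through $H_{n-1}\subset\Mir_{2n-2}$. Hence \eqref{descent} gives $\Hom_{H_{n-1}}(\kappa_{2n-2},\eta_{\chi''})$ for some $\chi''$. This is one-dimensional by induction.
\end{proof}

\subsection{Elliptic tori and tensor products}

\begin{proposition}\label{torus}
Let $n\geq3$, and let $\theta$ be a character of $E^\times$.
\begin{enumerate}
\item If $\sigma$ is irreducible and not small, with central character $\theta|_Z$, then the space $\Hom_{E^\times}(\sigma,\theta)$ is infinite-dimensional.
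\item The representation $\ind_{E^\times}^{G_n}\theta$ is of toric type, and its one-dimensional quotients are the $\chi$ with $\chi\circ\Nm_{E/F}=\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $Y$ from Lemma \ref{torusmatrix}, of the type given by Corollary \ref{types}, and choose distinct units $c_1,\dots,c_r$. For large $m$, the $c_iY$ are $E$-separated modulo $\fp^m$, and $\sigma$ contains each $\psi_{m,c_iY}$. For large $m$, these characters and $\theta$ are all trivial on $E^\times\cap K_m$. Since $E^\times/Z$ is compact, Lemma \ref{lowerbound} applies with $\fs=E$, $\Pi=\sigma$ and $W=\theta$. So the dimension is at least $r$.

(2) Property (T1) is in Lemma \ref{elementary}. For admissible $\sigma$, Frobenius reciprocity gives
\[ \Hom_{G_n}(\ind_{E^\times}^{G_n}\theta,\sigma)=\Hom_{E^\times}(\sigma^\vee,\theta^{-1}). \]
This yields the one-dimensional quotients, and with (1) it yields (T2). The group $E^\times/Z$ acts simply transitively on $Z\Mir_n\backslash G_n$. So $I(\chi)^\vee|_{E^\times}=\Ind_Z^{E^\times}(\theta^{-1}|_Z)$, which contains $\theta^{-1}$ exactly once. This is (T3).
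\end{proof}

\begin{proposition}\label{tensortoric}
Let $n\geq3$, and let $\rho,\tau$ be irreducible representations of $G_n$, with $\rho$ supercuspidal and $\tau$ generic. Then $\rho\otimes\tau$ is of toric type, and its one-dimensional quotients are the $\chi$ with $\tau\simeq\rho^\vee\otimes\chi$.
\end{proposition}

\begin{proof}
The last assertion is clear, and (T1) is in Lemma \ref{elementary}. Put $J=\{1,\dots,n-1\}$. By (F2), $(\rho\otimes\tau)|_{\Mir_n}=\ind_{U_n}^{\Mir_n}(\psi_J\otimes\tau)$. Hence
\[ \Hom_{\Mir_n}(\rho\otimes\tau,\chi)=\Hom_{U_n}(\tau,\psi_J^{-1}), \]
which is one-dimensional by uniqueness of Whittaker models. This is (T3).

For (T2), let $\sigma$ be irreducible and not small, with the central character of $\rho\otimes\tau$. Take $Y$ from Lemma \ref{pair}, of the type given by Corollary \ref{types}. Let $\mA=\M_n(F)\times\M_n(F)$, let $\fs$ be the diagonal subalgebra, and put
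\[ \xi(c)=\big(c(C+Y),\,-cC\big). \]
Both entries are regular nilpotent, so $\Pi=\rho\boxtimes\tau$ contains $\psi_{m,\xi(c)}$ for large $m$. On the diagonal this character is $\psi_{m,cY}$, which occurs in $\sigma$. The pair $(C+Y,-C)$ is irreducible. So for each $r$, Lemma \ref{scaling} with $d_1=d_2=1$ gives elements $\xi(c_1),\dots,\xi(c_r)$ that are $\fs$-separated modulo $\fp^m$ for large $m$. The support condition of Lemma \ref{lowerbound} holds because $\rho$ is supercuspidal. Hence $m(\rho\otimes\tau,\sigma)\geq r$.
\end{proof}

\section{Structure of $\pi_{N,\psi}$}\label{sec_structure}

\subsection{The case $k=2$, and tensor products}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{elementary} and Propositions \ref{infinite} and \ref{rankone}, $\pi_{N,\psi}$ is of toric type. By definition, $X(\pi_{N,\psi})=\Sh(\pi)$. Parts (1) and (2) now follow from Theorem \ref{recognition} and Proposition \ref{torus}(2).

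Consider part (3). If $f=0$, neither $\fB$-component has a one-dimensional quotient, and Theorem \ref{recognition}(2) applies. A suitable $\theta$ exists for every $E$, because the kernel of the norm is not contained in $F^\times$. Now let $f>0$. By Theorem \ref{recognition}(1), $f\mid n$, and the elements of $\Sh(\pi)$ in $\fB$ are the products of $\chi$ with the unramified characters of order dividing $f$. If $E$ has residue degree $f$, then $\val\Nm_{E/F}(E^\times)=f\mathbb Z$. So these are also the characters in $\fB$ whose composition with the norm is $\theta=\chi\circ\Nm_{E/F}$. Since $\theta|_{F^\times}=\chi^n=\omega$, Theorem \ref{recognition}(2) applies again.
\end{proof}

\begin{corollary}\label{multiplicities}
Let $\pi$ be as in Theorem \ref{main}, and let $\sigma\in\Rep_\omega(G_n)$ be irreducible.
\begin{enumerate}
\item If $\sigma$ is not small, then $m(\pi_{N,\psi},\sigma)=\infty$.
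\item If $\sigma$ is a character, then $m(\pi_{N,\psi},\sigma)$ is $1$ for $\sigma\in\Sh(\pi)$, and $0$ otherwise.
\item If $\sigma$ is the infinite-dimensional composition factor of $I(\chi)$, then $m(\pi_{N,\psi},\sigma)$ is $0$ when some element of $\Sh(\pi)$ is a composition factor of $I(\chi)$, and $1$ otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is (T2). By projectivity and (T3), the multiplicities of the composition factors of $I(\chi)$ add up to $1$. Together with Lemma \ref{family}(3), this gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
By Propositions \ref{torus} and \ref{tensortoric}, both sides are of toric type, with the same central character and no one-dimensional quotient. Apply Theorem \ref{recognition}.
\end{proof}

\subsection{The case $k\geq3$}

\begin{proof}[Proof of Theorem \ref{higher}]
(1) Put $V=\pi_{N,\psi}$ and $V'=(\ind_Z^{G_n}\omega)^{\oplus\infty}$. Both are elementary. Every irreducible object of $\Rep_\omega(G_n)$ is a quotient of each with infinite multiplicity; for $V$ this is Proposition \ref{infinite}. By Lemma \ref{absorb}(2), $V\simeq V\oplus V'\simeq V'$.

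We claim that every character of the compact group $E^\times/Z$ occurs infinitely often in $\St^{\otimes(k-2)}$. For $n\geq3$ this follows from Proposition \ref{torus}(1). For $n=2$, the group $E^\times/Z$ acts simply transitively on the projective line, so $\St$ contains each of its infinitely many non-trivial characters. The claim follows because $k-2\geq2$ in this case. Hence $\St^{\otimes(k-2)}|_{E^\times}\otimes\theta\simeq(\ind_Z^{E^\times}\omega)^{\oplus\infty}$. Inducing to $G_n$ gives the second isomorphism.

(2) By \cite{Wan}, every character of $G_2$ has multiplicity at most one as a quotient of $\pi_{N,\psi}$. Let $\pi'$ be a second supercuspidal representation with the same central character, such that $\pi'_{N,\psi}$ has the same one-dimensional quotients. Fix a block $\fB$, and let $\Sigma$ be the finite set of characters in $\fB$ with central character $\omega$. Write $(\pi_{N,\psi})_\fB$ as a sum of finitely generated projectives. Only finitely many of them have a quotient in $\Sigma$. Let $P$ be their sum, and define $P'$ in the same way.

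The $\SL(2,F)$-coinvariants of $P$ are semisimple, because $G_2/Z\SL(2,F)$ is compact. So they are the direct sum of the one-dimensional quotients of $P$, and are isomorphic to the coinvariants of $P'$. Lift such an isomorphism to $\phi\colon P\to P'$. By Proposition \ref{infinite}(iii), Lemma \ref{compare} applies, and the $\fB$-components are isomorphic.
\end{proof}

\subsection{Prasad's formula}
By Theorem \ref{main}(1), it remains to compute $\Sh(\pi)$ for the representations in Theorem \ref{cyclic}. Let $F$ be a finite extension of $\mathbb Q_p$. We use two global results. In both, $\mathbf F$ is a number field and $\eta$ is a unitary Hecke character of $\mathbf F$. Partial $L$-functions are marked with a superscript $T$.
\begin{enumerate}
\item[(G1)] A unitary cuspidal automorphic representation $\Pi$ of $\GL(2n)$ over $\mathbf F$, with central character $\eta^n$, has a non-zero $\eta$-twisted Shalika period if and only if $L^T(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$. This is due to Jacquet and Shalika \cite{JS}; see also \cite[Theorem 5.1]{GR}.
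\item[(G2)] Suppose that $\mathbf F_v=F$, that $\pi$ is an irreducible supercuspidal representation of $G_{2n}$, and that $\eta_v\in\Sh(\pi)$. Then there is a cuspidal $\Pi$ with $\Pi_v\simeq\pi$ and with a non-zero $\eta$-twisted Shalika period. This is \cite[Theorem 4.1]{PSP}, applied to the Shalika subgroup.
\end{enumerate}
Since $\Sh(\pi\otimes|\det|^s)=\Sh(\pi)|\cdot|^{2s}$, we may assume below that $\pi$ is unitary. The characters $\chi$ that occur are then unitary. Each of them is a local component of a unitary Hecke character $\eta$, because $\mathbf F_v^\times$ is closed in the id\`ele class group.

\begin{lemma}\label{selfdual}
If $\pi$ is an irreducible supercuspidal representation of $G_{2n}$ and $\chi\in\Sh(\pi)$, then $\pi\simeq\pi^\vee\otimes\chi$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $\eta_v=\chi$, and take $\Pi$ from (G2). By (G1), the function $L^T(s,\Pi,\wedge^2\otimes\eta^{-1})$ has a pole at $s=1$. The function $L^T(s,\Pi,\mathrm{Sym}^2\otimes\eta^{-1})$ does not vanish there \cite{Sha}. So their product, the Rankin--Selberg $L$-function of $\Pi$ and $\Pi\otimes\eta^{-1}$, has a pole at $s=1$. Hence $\Pi\simeq\Pi^\vee\otimes\eta$.
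\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $\gamma$ generate the Galois group of $L/F$, and put $\theta_E=\theta|_{E^\times}\omega_{L/E}$. The Langlands parameter of $\pi$ is $\Ind_L^F\theta$, induced between Weil groups. Its determinant is $\theta_E|_{F^\times}$. Here $\omega_{L/E}|_{F^\times}=\det\Ind_L^F1$ is non-trivial, since $\gamma$ acts on the regular representation by a $2n$-cycle. So the central character of $\pi$ is $\theta_E|_{F^\times}$, and it suffices to prove that
\[ \Sh(\pi)=\{\chi\colon\chi\circ\Nm_{E/F}=\theta_E\}. \]

\noindent\textbf{Step 1: $\theta^2$ is not Galois invariant.}
For $p=2$ this is assumed. Let $p$ be odd, and suppose that $\nu=\theta^\gamma/\theta$ satisfies $\nu^2=1$. There are four characters of $L^\times$ with trivial square, and $\gamma$ fixes the two unramified ones. So $\gamma^2$ fixes all four. Then $\theta^{\gamma^2}=\theta\nu\nu^\gamma$ and $\theta^{\gamma^4}=\theta$. This is impossible, as $\theta$ has $2n\geq6$ distinct conjugates.

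\medskip\noindent\textbf{Step 2: If $\chi\in\Sh(\pi)$, then $\chi\circ\Nm_{E/F}=\theta_E$.}
By Lemma \ref{selfdual}, $\theta\theta^{\gamma^i}=\chi\circ\Nm_{L/F}$ for some $0\leq i<2n$. The right side is fixed by $\gamma^i$, so $\theta^{\gamma^{2i}}=\theta$ and $i\in\{0,n\}$. By Step 1, $i=n$. Hence $\theta|_{E^\times}$ and $\chi\circ\Nm_{E/F}$ agree on $\Nm_{L/E}(L^\times)$. So $\chi\circ\Nm_{E/F}$ is $\theta_E$ or $\theta_E\omega_{L/E}$. Its restriction to $F^\times$ is $\chi^n$, which must be the central character of $\pi$. This excludes the second possibility.

\medskip\noindent\textbf{Step 3: If $\chi\circ\Nm_{E/F}=\theta_E$, then $\chi\in\Sh(\pi)$.}
Choose a cyclic extension $\mathbf L/\mathbf F$ of number fields of degree $2n$, and a place $v$ of $\mathbf F$, with $\mathbf F_v=F$ and $\mathbf L\otimes_{\mathbf F}F=L$. Let $\mathbf E$ be the subfield of degree $n$, and choose $\eta$ with $\eta_v=\chi$. Write $C_{\mathbf E}\subset C_{\mathbf L}$ for the id\`ele class groups. The subgroup $L^\times C_{\mathbf E}$ of $C_{\mathbf L}$ is closed, because $L^\times/E^\times$ is compact, and $L^\times\cap C_{\mathbf E}=E^\times$. So there is a unitary character $\Theta$ of $C_{\mathbf L}$ with
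\[ \Theta|_{L^\times}=\theta,\qquad\Theta|_{C_{\mathbf E}}=(\eta\circ\Nm_{\mathbf E/\mathbf F})\,\omega_{\mathbf L/\mathbf E}. \]
Its automorphic induction $\Pi$ is cuspidal, has central character $\eta^n$, and satisfies $\Pi_v\simeq\pi$ \cite{HH,He}. Sorting the pairs of conjugates of $\Theta$ into Galois orbits gives
\[ \wedge^2\Ind_{\mathbf L}^{\mathbf F}\Theta\simeq\Ind_{\mathbf E}^{\mathbf F}\big(\Theta|_{C_{\mathbf E}}\,\omega_{\mathbf L/\mathbf E}\big)\oplus\bigoplus_{i=1}^{n-1}\Ind_{\mathbf L}^{\mathbf F}\big(\Theta\Theta^{\gamma^i}\big). \]
Therefore $L^T(s,\Pi,\wedge^2\otimes\eta^{-1})$ is the product of $\zeta^T_{\mathbf E}(s)$ and $n-1$ partial $L$-functions of unitary Hecke characters of $\mathbf L$. None of the latter vanishes at $s=1$, so the product has a pole there. By (G1), $\Pi$ has a non-zero $\eta$-twisted Shalika period. Restricting it to the component at $v$ shows that $\chi\in\Sh(\pi)$.
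\end{proof}

\end{document}
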